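\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\G}{\Gamma}
\newcommand{\inv}{^{-1}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Aut}{\operatorname{Aut}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\td{tree-decom\-po\-si\-tion}
\def\ta{tree amalgamation}
\def\qt{quasi-tran\-si\-tive}

\begin{document}

\title{A Stallings type theorem\\ without local finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every connected \qt\ graph with more than one end is a non-trivial \ta\ of finite adhesion of two connected \qt\ graphs. This removes local finiteness from a theorem of Hamann, Lehner, Miraftab and R\"uhmann. If the graph is countable or transitive, the \ta\ can be chosen to distinguish ends. If the vertex stabilisers have finite orbits, as in any Cayley graph, it can in addition be chosen to have induced factors and finite identification and to respect the group actions. We show by examples that none of these further properties can be achieved in general.
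\end{abstract}

\section{Introduction}

By a theorem of Stallings~\cite{Stallings}, a finitely generated group with more than one end splits over a finite subgroup. For graphs, the role of such splittings is played by Mohar's \ta s~\cite{Mohar}. Hamann, Lehner, Miraftab and R\"uhmann \cite[Theorem~1.1]{HLMR} showed that every connected \qt\ \emph{locally finite} graph with more than one end is a non-trivial \ta\ of finite adhesion of two graphs that are again connected, \qt\ and locally finite. Dunwoody and Kr\"on~\cite{DK} proved that Stallings' theorem does not need finite generation. Our main result is that its analogue for graphs does not need local finiteness. (The definitions concerning \ta s are given in Section~\ref{sec_ta}.)

\begin{thm}\label{main}
Every connected \qt\ graph $G$ with more than one end is a non-trivial \ta\ of finite adhesion of two connected \qt\ graphs. If $G$ is countable or transitive, the \ta\ can be chosen to distinguish ends.
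\end{thm}

There is no restriction on the degrees or on the cardinality of~$G$. The factors are subgraphs of~$G$, so the locally finite theorem is a special case.

In the locally finite case more is known: the factors are induced subgraphs, and the \ta\ distinguishes ends, has finite identification and respects the group actions, see \cite{HLMR} and \cite[Theorem~1.1]{HM}. All this extends to actions with \emph{finite suborbits}, that is, actions in which every vertex stabiliser has only finite orbits. These include all actions on connected locally finite graphs and the action of any group on any of its Cayley graphs.

\begin{thm}\label{suborbits}
Let $\G$ act \qt ly and with finite suborbits on a connected graph $G$ with more than one end. Then $G$ is a non-trivial \ta\ $G_1\ast G_2$ of finite adhesion and finite identification of two connected induced subgraphs. It distinguishes ends and respects the actions of subgroups $\G_1,\G_2$ of~$\G$ that act \qt ly on $G_1,G_2$, respectively.
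\end{thm}

One would like to have this stronger conclusion for all graphs. However, each of the additional properties can fail, whichever groups one allows.

\begin{thm}\label{sharp}
For each of the following statements there is a connected \qt\ graph $G$ with more than one end such that the statement holds for every non-trivial \ta\ $G=G_1\ast G_2$ of finite adhesion of connected \qt\ graphs.
\begin{enumerate}[label=\rm(\roman*)]
\item Some copy of a factor is not an induced subgraph of~$G$, and the \ta\ does not respect any \qt\ actions on $G_1$ and~$G_2$.
\item If the \ta\ distinguishes ends, then its identification length is infinite.
\item The \ta\ does not distinguish ends.
\end{enumerate}
The graphs for {\rm(i)} and {\rm(ii)} are countable, and the one for {\rm(iii)} has $\aleph_2$ vertices.
\end{thm}

In particular, the hypothesis in the second sentence of Theorem~\ref{main} cannot be dropped.

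The closest earlier results for graphs with vertices of infinite degree are the following. Dunwoody and Kr\"on~\cite{DK} constructed structure trees from vertex cuts, and Carmesin, Hamann and Miraftab~\cite{CHM} extended these to canonical trees of \td s. Neither construction provides connected \qt\ factors. Miraftab and R\"uhmann~\cite{MR} wrote two-ended \qt\ graphs without dominated ends as \ta s of connected rayless graphs.

As in~\cite{HLMR}, our main tool is \td s that are invariant under a group. Infinite degrees cause two difficulties. First, a separator may cut off infinitely many vertices in rayless components, and there may be no invariant way to place them in the parts. For countable graphs we overcome this by changing the group, see Theorem~\ref{basic}. Second, the parts are made connected in~\cite{HLMR} by adding all geodesics between the vertices of each adhesion set, and now there may be infinitely many of these. By Theorem~\ref{sharp}\,(i), no invariant construction can replace this step. We attach abstract finite graphs, called patches, to the parts instead. The patches are symmetric, but their embeddings into~$G$ need not be. Theorems~\ref{main} and~\ref{suborbits} are proved in Section~\ref{sec_ta} and Theorem~\ref{sharp} in Section~\ref{sec_ex}. Section~\ref{sec_app} contains an application to Cayley graphs.

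\section{Preliminaries}

Our notation follows~\cite{Diestel}. Graphs are simple and may have any cardinality. An \emph{end} is a class of rays, where two rays are equivalent if no finite vertex set separates a tail of one from a tail of the other. An \emph{embedding} is an injective graph homomorphism. We write $N(X)$ for the set of vertices outside $X$ that have a neighbour in~$X$.

A group $\G$ acts \emph{\qt ly} on a graph if it has finitely many orbits on the vertices. We write $\G_X$ for the setwise stabiliser of~$X$. If the action has finite suborbits and $X$ is a non-empty finite vertex set, then $\G_X$ has only finite orbits, since a subgroup of finite index in $\G_X$ fixes a vertex.

We need three known lemmas.

\begin{lemma}[{Neumann \cite[Lemma 2.3]{Neumann}}]\label{neumann}
If $\G$ acts on a set with only infinite orbits, then for any finite subsets $P,Q$ there is $\gamma\in\G$ with $\gamma P\cap Q=\emptyset$.\qed
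\end{lemma}

\begin{lemma}[{Schmidt \cite{Schmidt}, see also \cite{HalinRayless}}]\label{schmidt}
Every non-empty connected rayless graph has a non-empty finite vertex set that is invariant under all its automorphisms.\qed
\end{lemma}

\begin{lemma}[{Halin \cite{HalinCuts}}]\label{halin}
For vertices $x,y$ of a graph $G$ and $k\in\N$, only finitely many subsets of $V(G)\sm\{x,y\}$ of size at most $k$ separate $x$ from $y$ minimally.
\end{lemma}

\begin{proof}
We may assume that there is an $x$--$y$ path $P$. Every such set $U$ contains an inner vertex $v$ of~$P$, and $U\sm\{v\}$ separates $x$ from $y$ minimally in $G-v$. Now apply induction on~$k$.
\end{proof}

\section{Canonical \td s}\label{sec_can}

A \emph{\td} of $G$ is a pair $(T,\Vcal)$ of a tree and a family $\Vcal=(V_t)_{t\in V(T)}$ of vertex sets, the \emph{parts}, with two properties: every vertex and every edge lies in some part, and for every vertex $v$ the nodes $t$ with $v\in V_t$ form a subtree $T(v)$. For a vertex set~$Y$, let $T(Y)$ be the intersection of the subtrees $T(v)$ with $v\in Y$. The \td\ is \emph{$\G$-invariant} if $\G$ acts on $G$ and on $T$ with $\gamma V_t=V_{\gamma t}$ for all $\gamma$ and~$t$.

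Let $D(T)$ be the set of \emph{arcs}, that is, oriented edges, of~$T$. An arc $a$ has a tail~$a^-$, a head $a^+$ and a reverse~$\bar a$. Its \emph{successors} are the arcs $b\neq\bar a$ with $b^-=a^+$. Let $T_a$ be the component of $T-a^-a^+$ that contains~$a^+$, and set
\[
B_a:=\bigcup_{t\in V(T_a)}V_t,\qquad S_a:=V_{a^-}\cap V_{a^+}=B_a\cap B_{\bar a}.
\]
We call $B_a$ and $B_{\bar a}$ the \emph{sides} and $S_a$ the \emph{adhesion set} of the edge $a^-a^+$. No edge of $G$ joins $B_a\sm S_a$ to $B_{\bar a}\sm S_a$. A \td\ with finite adhesion sets \emph{distinguishes ends} if both sides of some edge contain a ray.

The arguments in this section are essentially those of Dunwoody and Kr\"on~\cite{DK}. We include them since we need the outcome in the form of Proposition~\ref{core}. The tree will come from the following theorem.

\begin{thm}[{Dunwoody \cite[Theorem 2.1]{Dunwoody}}]\label{treeset}
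Let $\Ecal$ be a non-empty partially ordered set with an order-reversing involution $a\mapsto\bar a$. Assume that all intervals are finite and that, for all $a,b\in\Ecal$, the element $a$ is comparable with $b$ or with $\bar b$, but $a\le b$ and $a\le\bar b$ do not both hold. Then $\Ecal$ is the set of arcs of a tree in which $a\le b$ holds precisely if some directed path starts with $a$ and ends with~$b$. Automorphisms of $\Ecal$ induce automorphisms of this tree.\qed
\end{thm}

Let $G$ be a connected graph with more than one end, and let $\kappa$ be the least size of a vertex set that separates two ends. A \emph{minimum separator} is such a set $S$ of size~$\kappa$. A component of $G-S$ is \emph{large} if it contains a ray, and it is a \emph{slice} of $S$ otherwise. By minimality, every large component has neighbourhood~$S$. Hence, for every vertex set~$U$,
\begin{equation}\label{eq_miss}
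\text{if $U$ misses a large component $C$ of $G-S$, then $(C\cup S)\sm U$ is connected.}
\end{equation}
Two minimum separators $S$ and $U$ \emph{cross} if $S$ meets two components of $G-U$. By~\eqref{eq_miss}, this relation is symmetric.

\begin{lemma}\label{corner}
Let $S,S'$ be minimum separators. There are distinct large components $C_1,C_2$ of $G-S$ and $C_1',C_2'$ of $G-S'$ such that, for $i=1,2$, the set $Q_i:=C_i\cap C_i'$ contains a ray and
\[
S_i:=(S\cap C_i')\cup(S\cap S')\cup(S'\cap C_i)
\]
is a minimum separator that equals $N(Q_i)$. Furthermore, $S'$ meets no slice of~$S$.
\end{lemma}

\begin{proof}
Each of $S$ and $S'$ partitions the ends into at least two classes, so some two ends are separated by both. Let $C_i$ and $C_i'$ be the components in which the $i$-th of these ends lives. Then $N(Q_i)\sub S_i$, and $S_i$ separates the two ends. So $|S_i|\ge|N(Q_i)|\ge\kappa$. On the other hand, $|S_1|+|S_2|\le|S|+|S'|=2\kappa$. Thus, equality holds throughout, which also forces $S'\sub S\cup C_1\cup C_2$.
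\end{proof}

\begin{lemma}\label{nocross}
There is a minimum separator that crosses none of its images under $\Aut(G)$.
\end{lemma}

\begin{proof}
If $U$ crosses $S$, then two vertices of $S$ lie in distinct components of $G-U$. These are large by Lemma~\ref{corner}, so $U$ separates the two vertices minimally. By Lemma~\ref{halin}, the number $\mu(S)$ of minimum separators that cross $S$ is finite. Choose $S$ with $\mu(S)$ minimal, and suppose that it crosses an image~$S'$. We use the notation of Lemma~\ref{corner}.

Let $U$ be a minimum separator. If $U$ crosses $S_i$, then it meets $C_i$ and $C_i'$ by~\eqref{eq_miss}. So if $U$ crosses both $S_1$ and~$S_2$, then it crosses both $S$ and~$S'$. If $U$ crosses $S_i$ but neither $S$ nor~$S'$, then
\[
U\sub(C_i\cup S)\cap(C_i'\cup S')=Q_i\cup S_i.
\]
But then $U$ misses the component of $G-S_i$ that contains a ray of $Q_{3-i}$, which contradicts~\eqref{eq_miss}. Hence, every $U$ crosses at most as many of $S_1,S_2$ as of $S,S'$. Moreover, $U=S$ crosses $S'$ but neither $S_1$ nor~$S_2$. We obtain $\mu(S_1)+\mu(S_2)<\mu(S)+\mu(S')=2\mu(S)$, contrary to the choice of~$S$.
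\end{proof}

\begin{prop}\label{core}
Let $\G$ act on a connected graph $G$ with more than one end. There are a $\G$-invariant set $R\sub V(G)$ and a $\G$-invariant \td\ $(T,\Vcal)$ of $G-R$ such that the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item The adhesion sets are finite, and $\G$ acts on $T$ without inversion and with one orbit on $E(T)$.
\item Every component of $G[R]$ is rayless, and its neighbourhood lies in an adhesion set.
\item Every side $B_a$ contains infinitely many vertices of some ray of~$G$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S_0$ be as in Lemma~\ref{nocross}, let $R$ be the union of all slices of the sets $\gamma S_0$ with $\gamma\in\G$, and set $V':=V(G)\sm R$. By Lemma~\ref{corner}, no $\gamma S_0$ meets~$R$. So these slices are the components of $G[R]$, and every ray has infinitely many vertices in~$V'$.

For $S\in\G S_0$ and a large component $C$ of $G-S$, set
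\[
\sigma(S,C):=(S\cup(C\cap V'),\ V'\sm C).
\]
Let $\Ecal$ consist of one $\G$-orbit of such pairs together with their reverses, where $\overline{(A,B)}:=(B,A)$. Write $(A,B)\le(A',B')$ if $A\sub A'$ and $B\supseteq B'$. We check the hypotheses of Theorem~\ref{treeset}.

For $(A,B)\in\Ecal$, the sets $A\sm B$ and $B\sm A$ are non-empty, so $a\le b$ and $a\le\bar b$ never both hold. Distinct large components $C,D$ of $G-S$ satisfy $\sigma(S,C)\le\overline{\sigma(S,D)}$. Let $S,S'\in\G S_0$ be distinct. As they do not cross, $S'\sm S$ lies in a large component $D$ of $G-S$ and $S\sm S'$ lies in a large component $D'$ of $G-S'$. By~\eqref{eq_miss}, all other large components of $G-S$ lie in~$D'$, and all other large components of $G-S'$ lie in~$D$. Thus, $\overline{\sigma(S,D)}\le\sigma(S',D')$. These two inequalities give the required comparability.

Let $x,y\in V'$. If $(A,B)\in\Ecal$ has $x\in A\sm B$ and $y\in B\sm A$, then $x$ and $y$ lie in distinct large components of $G-(A\cap B)$. So $A\cap B$ separates them minimally. Given $A\cap B$, there are at most two choices for $(A,B)$. By Lemma~\ref{halin},
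\begin{equation}\label{eq_fin}
\text{only finitely many $(A,B)\in\Ecal$ satisfy $x\in A\sm B$ and $y\in B\sm A$.}
\end{equation}
In particular, all intervals are finite. We obtain a tree $T$ with $D(T)=\Ecal$ on which $\G$ acts with one orbit of edges.

Let $V_t$ be the intersection of the sets $B$ over all arcs $(A,B)$ with head~$t$. Then $V_t\sub B$ for every arc $(A,B)$ that points towards~$t$. Hence, a vertex in two parts lies in all parts between them. Suppose that a vertex or edge $K$ of $G-R$ lies in no part. Then every node is the tail of an arc $(A,B)$ for which $K$ meets $B\sm A$. No arc shares this property with its reverse, so such arcs form a directed ray. The sets $B\sm A$ decrease along it, and hence some $y\in K$ lies in all of them. This contradicts~\eqref{eq_fin}. So $(T,\Vcal)$ is a $\G$-invariant \td\ of $G-R$.

For $a=(A,B)$, every other arc $b$ with head $a^+$ satisfies $b\le\bar a$, so $A\cap B\sub V_{a^+}$. Likewise $A\cap B\sub V_{a^-}$. It follows that $S_a=A\cap B$ and $B_a=B$, which gives (ii) and~(iii). Finally, if $\G$ inverts an edge, we subdivide every edge once and assign its adhesion set to the new node. Then (i) holds as well.
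\end{proof}

\section{Basic \td s}\label{sec_basic}

Adapting a term from~\cite{HLMR}, we call a $\G$-invariant \td\ $(T,\Vcal)$ of a connected graph \emph{basic} (\emph{with respect to~$\G$}) if
\begin{enumerate}[label=(\roman*)]
\item $\G$ acts on $T$ without inversion and with precisely one orbit on $E(T)$, and
\item all adhesion sets are finite and all sides are infinite.
\end{enumerate}
Then the adhesion sets are non-empty and $\G$ has two orbits on $D(T)$. In this section, we first construct basic \td s and then connect their parts.

\begin{lemma}\label{qtparts}
If $\G$ acts \qt ly on $G$ and $(T,\Vcal)$ is basic, then $\G_t$ has finitely many orbits on $V_t$ for every node~$t$.
\end{lemma}

\begin{proof}
The group $\G_t$ has at most two orbits on the arcs with tail~$t$, and hence finitely many on the union of their adhesion sets. The remaining vertices of $V_t$ lie in no other part. So an element of $\G$ that maps one of them to another fixes~$t$.
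\end{proof}

\begin{thm}\label{basic}
Let $\G$ act \qt ly on a connected graph $G$ with more than one end.
\begin{enumerate}[label=\rm(\roman*)]
\item There is a basic \td\ of $G$ with respect to~$\G$.
\item If $G$ is transitive or the action has finite suborbits, it can be chosen to distinguish ends.
\item If $G$ is countable, then it has a \td\ that distinguishes ends and is basic with respect to some group acting \qt ly on~$G$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ and $(T,\Vcal)$ be as in Proposition~\ref{core}, and let $\Ycal$ be the set of neighbourhoods of components of $G[R]$. For $Y\in\Ycal$, let $R_Y$ be the union of the components with neighbourhood~$Y$. Note that $Y$ is non-empty and $T(Y)$ is a subtree with at least one edge. An element of $\G$ that maps a vertex of $R_Y$ into $R_Y$ lies in~$\G_Y$, so $\G_Y$ has finitely many orbits on~$R_Y$. Let $A_Y$ be the union of the finite ones, which is a finite set, and let $L_Y:=R_Y\sm A_Y$.

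Let $G^\sharp$ arise from $G$ by replacing each $G[L_Y]$ by disjoint copies $L_Y\times\{t\}$, one for each node $t$ of $T(Y)$. Each copy is joined to $Y\cup A_Y$ in the same way as $L_Y$. The sets
\[
V_t^\sharp:=V_t\cup\bigcup_{Y\in\Ycal,\ Y\sub V_t}\big(A_Y\cup(L_Y\times\{t\})\big)
\]
form a \td\ of $G^\sharp$ over~$T$. Its adhesion sets are finite, as they arise from the sets $S_a$ by adding the sets $A_Y$ with $Y\sub S_a$. It is basic with respect to~$\G$, which acts on the new vertices by $\gamma(v,t)=(\gamma v,\gamma t)$. Whenever $G^\sharp$ is isomorphic to $G$ by a map that fixes $V(G)\sm R$ pointwise, the resulting \td\ of $G$ distinguishes ends by Proposition~\ref{core}\,(iii).

If all sets $R_Y$ are finite, then $G^\sharp=G$ and all three assertions hold. This is the case if the action has finite suborbits. If $G$ is transitive and $R\neq\emptyset$, then $G$ is locally finite, because a rayless graph has a vertex of finite degree. So the action has finite suborbits. This proves~(ii).

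For (i), we may now assume that some $R_Y$ is infinite. Take a star with one leaf for each $Y'\in\G Y$. Assign the part $Y'\cup R_{Y'}$ to this leaf and the part $V(G)\sm\bigcup_{Y'\in\G Y}R_{Y'}$ to the centre. This \td\ is basic.

For (iii), let $G$ be countable. Then so is~$T$. Let $\Delta_Y$ be the pointwise stabiliser of $Y\cup A_Y$, which has finite index in~$\G_Y$. Call two components of $G[L_Y]$ \emph{twins} if some isomorphism between them preserves adjacency to each vertex of $Y\cup A_Y$. Every component has an infinite $\Delta_Y$-orbit: otherwise Lemma~\ref{schmidt} would give a vertex of $L_Y$ with a finite $\G_Y$-orbit. So every class of twins is countably infinite. In $G^\sharp$ it is replaced by countably many copies of itself. Thus, $G^\sharp$ is isomorphic to $G$ by a map that fixes all vertices outside the sets~$L_Y$.

It remains to enlarge the group. For $Y\in\Ycal$, a node $t$ of $T(Y)$ and $\delta\in\Delta_Y$, let $\delta$ act on $L_Y\times\{t\}$ and fix all other vertices of~$G^\sharp$. This automorphism preserves every part, and we let it act trivially on~$T$. Let $\G^\sharp\le\Aut(G^\sharp)\times\Aut(T)$ be generated by these automorphisms and the image of~$\G$. Our \td\ is basic with respect to~$\G^\sharp$. The group $\G$ has finitely many orbits on the pairs $(Y,t)$, since $Y$ is a subset of an adhesion set at~$t$. As $\Delta_Y$ has finitely many orbits on~$L_Y$, the group $\G^\sharp$ acts \qt ly on~$G^\sharp$.
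\end{proof}

For actions with finite suborbits, the parts can be made connected in an invariant way. This is a variant of \cite[Proposition~4.1]{HLMR}.

\begin{prop}\label{invconn}
Let $\G$ act \qt ly and with finite suborbits on a connected graph~$G$, and let $(T,\Vcal)$ be basic. Then there is a basic \td\ $(T,\Wcal)$ such that $V_t\sub W_t$ and $G[W_t]$ is connected for all~$t$, and such that the number of parts containing a given vertex is bounded.
\end{prop}

\begin{proof}
Let $v\in V(G)$ and $e\in E(T)$. Choose vertices $x,x'$ on the two sides of $e$ and outside its adhesion set. Then $e$ lies on the shortest path between $T(x)$ and $T(x')$, which is fixed pointwise by $\G_v\cap\G_x\cap\G_{x'}$. So $e$ has a finite $\G_v$-orbit.

Since $\G_e$ has only finite orbits on $V(G)$, the adhesion set of $e$ lies in a finite connected $\G_e$-invariant set~$K_e$. We make this choice for one edge and set $K_{\gamma e}:=\gamma K_e$. There are finitely many $\G$-orbits of pairs $(v,e)$ with $v\in K_e$. By the first paragraph, each $v$ lies in only finitely many~$K_e$. So the smallest subtree $T'(v)$ that contains $T(v)$ and all edges $e$ with $v\in K_e$ is finite. By quasi-transitivity, its size is bounded.

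The sets $W_t:=\{v\mid t\in T'(v)\}$ form a $\G$-invariant \td. There are finitely many orbits of pairs $(v,e)$ with $e\in E(T'(v))$. So $\G_e$ has finitely many orbits on the new adhesion set of~$e$, which is therefore finite.

If $e$ is incident with~$t$, then $K_e\sub W_t$. A path that leaves $V_t$ returns through the same adhesion set, so $V_t$ lies in one component of $G[W_t]$. Let $v\in W_t\sm V_t$. Then $T(v)\sub T_a$ for an arc $a$ with tail~$t$, and $v\in K_e$ for an edge $e$ that is not in~$T_a$. As $K_e$ meets $B_{\bar a}$, it contains a path from $v$ to $S_a$ whose other vertices $w$ lie in $B_a\sm S_a$. For each of these, $T'(w)$ contains $e$ and meets~$T_a$, so $w\in W_t$. Thus, $G[W_t]$ is connected.
\end{proof}

We turn to arbitrary actions. The next lemma replaces taking the orbit of a finite subgraph, which may now be infinite.

\begin{lemma}\label{symm}
Let $\Delta$ act on a graph~$H$, let $S$ be a finite $\Delta$-invariant vertex set and let $K$ be a finite subgraph that contains~$S$. Then there is a union $F$ of $K$ and finitely many of its $\Delta$-images that admits an action $\star$ of $\Delta$ by automorphisms with
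\[
\delta\star v=\delta v\ \text{ for }v\in S\qquad\text{and}\qquad\delta\star v\in\Delta v\ \text{ for }v\in V(F).
\]
\end{lemma}

\begin{proof}
Let $A$ be the union of the finite $\Delta$-orbits that meet~$K$. Then $A$ is finite and contains~$S$. The kernel $N$ of the action on $A$ has finite index in~$\Delta$. So $N$ has only infinite orbits on the set of vertices with infinite $\Delta$-orbit. By Lemma~\ref{neumann}, we can successively choose representatives $\delta_1=1,\delta_2,\ldots,\delta_m$ of the cosets of $N$ such that the sets $\delta_i(V(K)\sm A)$ are pairwise disjoint. Let $F:=\bigcup_i\delta_iK$. For $v\in V(K)$ set
\[
\delta\star(\delta_iv):=\delta_jv,\quad\text{where }\delta\delta_iN=\delta_jN.
\]
A vertex of $F$ outside $A$ has a unique representation $\delta_iv$, and on $A$ the formula gives the original action. So $\star$ is a well-defined action. It permutes the graphs $\delta_iK$ by isomorphisms and has the stated properties.
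\end{proof}

Fix a basic \td\ $(T,\Vcal)$ of a connected graph $G$ with respect to~$\G$. A \emph{system of patches} consists of
\begin{itemize}
\item a graph $\widehat G$ that has $G$ as an induced subgraph, with an extension of the action of $\G$ to~$\widehat G$,
\item a $\G$-invariant \emph{rank} $r\colon V(\widehat G)\to\{0,1,2,\ldots\}$ whose zero set is $V(G)$, and
\item finite subgraphs $F_a\sub\widehat G$ for $a\in D(T)$, the \emph{patches},
\end{itemize}
subject to the conditions below. For a node $t$ and an arc~$a$ we write
\[
H_t:=G[V_t]\cup\bigcup_{b^-=t}F_b,\qquad H_a:=G[V_{a^+}]\cup\bigcup_{b\text{ successor of }a}F_b .
\]
\begin{enumerate}[label=(P\arabic*)]
\item We have $\widehat G=G\cup\bigcup_aF_a$, $V(F_a)\cap V(G)=S_a$ and $\gamma F_a=F_{\gamma a}$, and the sets $V(F_a)\sm S_a$ are pairwise disjoint.
\item Every component of $F_a$ meets $S_a$.
\item For every $a$ there is an embedding $F_a\to H_a$ that fixes $S_a$ pointwise and strictly lowers the rank of all other vertices. We call such an embedding \emph{descending}.
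\end{enumerate}
The embeddings in (P3) are not required to be equivariant. In the \emph{trivial} system, $F_a$ is the edgeless graph on~$S_a$. Two vertices are \emph{joined} in a graph if they lie in the same component.

\begin{lemma}\label{extend}
Let $(F_b)_{b\in D(T)}$ be a system of patches and let $x,y\in S_a$ be joined in~$H_a$. Then there is a system $(F_b')_{b\in D(T)}$ such that $x$ and $y$ are joined in~$F_a'$ and such that, for every~$b$, there is an embedding $F_b\to F_b'$ that fixes $S_b$ pointwise.
\end{lemma}

\begin{proof}
Let $\iota\colon F_a\to H_a$ be descending and let $P$ be an $x$--$y$ path in~$H_a$. Apply Lemma~\ref{symm} to the action of $\G_a$ on~$H_a$, with $S:=S_a$ and $K:=\iota(F_a)\cup P$. We obtain a finite graph $F\sub H_a$ with an action $\star$ of $\G_a$ that preserves ranks. Every component of $F$ meets~$S_a$.

We replace the patches on the orbit of $a$ by copies of~$F$. For $\gamma\in\G$ and $v\in V(F)\sm S_a$ take a new vertex $[\gamma,v]$ of rank $r(v)+1$, where $[\gamma\delta,v]=[\gamma,\delta\star v]$ for $\delta\in\G_a$. For $v\in S_a$ set $[\gamma,v]:=\gamma v$. Let $F'_{\gamma a}$ be the image of $F$ under $v\mapsto[\gamma,v]$, and let $\G$ act on the first coordinate. By Lemma~\ref{symm}, all this is well defined. For $b\notin\G a$ set $F_b':=F_b$. The edges of $F$ inside $S_a$ are edges of~$G$, so $G$ remains an induced subgraph. Conditions (P1) and (P2) hold, and $x$ and $y$ are joined in~$F_a'$.

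The map $v\mapsto[1,\iota(v)]$ is an embedding $F_a\to F_a'$ that fixes $S_a$ pointwise and does not increase ranks. Conjugating it, we obtain such an embedding $F_b\to F'_b$ for each $b\in\G a$. For the other arcs we take the identity. For every~$b$, these maps combine to an embedding $H_b\to H_b'$ that fixes $V_{b^+}$ pointwise and does not increase ranks.

Now (P3) follows. For $b\notin\G a$, compose a descending embedding $F_b\to H_b$ with $H_b\to H_b'$. For $b=a$, compose the map $[1,v]\mapsto v$ with $H_a\to H_a'$. For the other arcs in $\G a$, conjugate the embedding for~$a$.
\end{proof}

\begin{prop}\label{patches}
Every basic \td\ of a connected graph has a system of patches in which all the graphs $H_t$ are connected.
\end{prop}

\begin{proof}
Fix an arc~$a_0$. Choose a system that maximises the number of triples $(a,x,y)$ with $a\in\{a_0,\bar a_0\}$ and $x,y\in S_a$ joined in~$F_a$. By Lemma~\ref{extend} and $\G$-invariance, for every arc~$a$, any two vertices of $S_a$ that are joined in $H_a$ are joined in~$F_a$.

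We claim that $x,y\in S_a$ are joined in $F_a$ whenever $G[B_a]$ contains an $x$--$y$ path~$P$. We use induction on the \emph{depth} of~$P$, the least $n$ such that $P$ is covered by the parts of the nodes of $T_a$ at distance at most $n$ from~$a^+$. Cut $P$ at its vertices in~$V_{a^+}$. Each piece is an edge of $G[V_{a^+}]$ or has its inner vertices in $B_b\sm S_b$ and its end vertices in $S_b$ for a successor $b$ of~$a$. In the second case, its depth with respect to $b$ is less than~$n$, so its end vertices are joined in~$F_b$. Thus, $x$ and $y$ are joined in~$H_a$ and hence in~$F_a$.

Now cut a path of $G$ between two vertices of $V_t$ at its vertices in~$V_t$. By the claim, the end vertices of each piece are joined in~$H_t$. So $V_t$ lies in one component of~$H_t$, and $H_t$ is connected by~(P2).
\end{proof}

\section{Tree amalgamations}\label{sec_ta}

We use the definitions of~\cite{HLMR}, in the form given in \cite[Section~2]{HM}. Throughout, $\{i,j\}=\{1,2\}$.

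Let $G_1,G_2$ be graphs and let $I_1,I_2$ be disjoint sets. For $k\in I_i$ let $X_k\sub V(G_i)$, where all these \emph{adhesion sets} have the same size. For $k\in I_i$ and $\ell\in I_j$, let the \emph{bonding map} $\phi_{k\ell}\colon X_k\to X_\ell$ be a bijection, with $\phi_{\ell k}=\phi_{k\ell}\inv$. Let $T$ be a tree with bipartition $\{U_1,U_2\}$ and let $f\colon D(T)\to I_1\cup I_2$ map the arcs with tail $t$ bijectively to $I_i$ for every $t\in U_i$. Take a copy $G_t$ of $G_i$ for each $t\in U_i$. For every arc~$a$, with $k=f(a)$ and $\ell=f(\bar a)$, identify each $x\in X_k$ in $G_{a^-}$ with $\phi_{k\ell}(x)$ in~$G_{a^+}$. The resulting graph $G$ is the \emph{\ta} $G_1\ast_TG_2$ of the \emph{factors} $G_1$ and~$G_2$.

As $T$ is a tree, no two vertices of one copy are identified. We thus regard $G_t$ as a subgraph of~$G$. The sets $W_t:=V(G_t)$ form the \emph{associated} \td, whose adhesion sets are the copies of the sets~$X_k$. Note that $G_t$ need not be induced, but every edge of $G[W_t]$ that is missing from $G_t$ lies in an adhesion set at~$t$.

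The \ta\ is \emph{non-trivial} if $W_t\ne V(G)$ for all~$t$. It has \emph{finite adhesion} if the sets $X_k$ are finite, and it \emph{distinguishes ends} if the associated \td\ does. Its \emph{identification length} is the supremum of the diameters of the trees $T(v)$. It has \emph{finite identification} if these trees have bounded size.

Now let $\G_i$ act on~$G_i$. The \ta\ \emph{respects $\G_i$} if for every $\gamma\in\G_i$ there is a permutation $\pi$ of $I_i$ such that for every $k\in I_i$ we have
\begin{equation}\label{eq_resp}
\phi_{k\ell}=\tau\circ\phi_{\pi(k)\ell}\circ\gamma|_{X_k}
\end{equation}
for some $\ell\in I_j$ and some $\tau\in\G_j$ that stabilises~$X_\ell$. The bonding maps between $J_1\sub I_1$ and $J_2\sub I_2$ are \emph{consistent} if for all $k\in J_i$ and $\ell,\ell'\in J_j$ some $\gamma\in\G_j$ satisfies $\phi_{k\ell}=\gamma\circ\phi_{k\ell'}$. The \ta\ \emph{respects the actions} if it respects $\G_1$ and $\G_2$ and is of one of the following types.
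\begin{description}
\item[Type 1.] The bonding maps between $I_1$ and $I_2$ are consistent.
\item[Type 2.] We have $G_1=G_2$ and $\G_1=\G_2$, and $I_1,I_2$ are copies of one set~$I$. There is $J\sub I$ that contains precisely one of $f(a)$ and $f(\bar a)$ for every arc~$a$, and the bonding maps between $J$ and $I\sm J$ are consistent.
\end{description}

The next lemma turns a system of patches into a \ta. For the trivial system, it corresponds to the passage from \td s to \ta s in~\cite{HLMR}.

\begin{lemma}\label{amalgam}
Let $(T,\Vcal)$ be a basic \td\ of a connected graph $G$ with a system of patches. Then there are nodes $s_1,s_2$ such that $G$ is a \ta\ $H_{s_1}\ast_TH_{s_2}$ of finite adhesion whose associated \td\ satisfies $V_t\sub W_t$ for all~$t$. If the system is trivial, then $V_t=W_t$ and the \ta\ respects the actions of $\G_{s_1}$ and~$\G_{s_2}$.
\end{lemma}

\begin{proof}
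Since $\G$ is transitive on $E(T)$, either the bipartition classes $U_1,U_2$ are its orbits on $V(T)$ or it is transitive on $V(T)$. In the first case pick $s_i\in U_i$, and in the second pick $s_1=s_2$. Let $G_i:=H_{s_i}$ and let $I_i$ be the set of arcs with tail~$s_i$, where we take two disjoint copies if $s_1=s_2$.

For $k\in I_i$, choose a descending embedding $\theta_k\colon F_{\bar k}\to H_{\bar k}\sub G_i$ and set
\[
X_k:=V(F_k)\cup\theta_k(V(F_{\bar k})).
\]
The two sets on the right meet precisely in~$S_k$. Hence, all sets $X_k$ have the same finite size.

Call $k\in I_i$ and $\ell\in I_j$ \emph{compatible} if $\bar\ell\in\G k$. Every $k$ is compatible with some~$\ell$, since $k^+\in\G s_j$. Compatible arcs are distinct, as $\G$ acts without inversion. So we can choose $\gamma_{k\ell}\in\G$ for all compatible pairs of arcs such that $\gamma_{k\ell}k=\bar\ell$ and $\gamma_{\ell k}=\gamma_{k\ell}\inv$. For these pairs define
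\[
\phi_{k\ell}(v):=\theta_\ell(\gamma_{k\ell}v)\ \text{ for }v\in V(F_k),\qquad
\phi_{k\ell}(\theta_k(w)):=\gamma_{k\ell}w\ \text{ for }w\in V(F_{\bar k}).
\]
Both formulas agree with $\gamma_{k\ell}$ on~$S_k$. They define a bijection $X_k\to X_\ell$ with inverse $\phi_{\ell k}$. The bonding maps of the other pairs will not be used and are chosen arbitrarily.

Next, we choose $g_t\in\G$ with $g_ts_i=t$ for all $t\in U_i$. Start with an arbitrary choice at a root. Let $g_t$ be chosen and let $a$ be the arc from $t$ to a child~$u$. Set $k:=g_t\inv a$, pick $\ell$ compatible with~$k$, and set $g_u:=g_t\gamma_{\ell k}$. Then $g_u\ell=\bar a$, and so $g_us_j=u$. Define the labelling by $f(a):=g_{a^-}\inv a$. For every arc $a$ from a node $t$ to a node~$u$, the labels $k=f(a)$ and $\ell=f(\bar a)$ are then compatible, and $g_u\inv g_t=\gamma_{k\ell}$. Furthermore,
\[
\iota_a:=g_u\circ\theta_\ell\circ g_u\inv\colon F_a\to H_a
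\]
is a descending embedding.

We identify the copy $G_t$ with $H_t$ via~$g_t$. Under this identification, $\phi_{k\ell}$ becomes $\iota_a$ on $V(F_a)$ and $\iota_{\bar a}\inv$ on $\iota_{\bar a}(V(F_{\bar a}))$. So the \ta\ is obtained from the disjoint union of the graphs $H_t\times\{t\}$ by identifying $(v,a^-)$ with $(\iota_a(v),a^+)$ for all arcs $a$ and all $v\in V(F_a)$.

Define $\rho\colon V(\widehat G)\to V(G)$ by recursion on the rank: $\rho(v):=v$ for $v\in V(G)$, and $\rho(v):=\rho(\iota_a(v))$ for $v\in V(F_a)\sm S_a$. The map $(v,t)\mapsto\rho(v)$ is constant on the classes of identified vertices. By induction on the rank, every $(v,t)$ is identified with some $(\rho(v),u)$. For $x\in V(G)$, all pairs $(x,u)$ with $x\in V_u$ are identified, because $T(x)$ is connected and each $\iota_a$ fixes~$S_a$. So $\rho$ induces a bijection from the vertices of the \ta\ to $V(G)$.

Every edge of $G$ lies in some~$H_t$. Conversely, an edge of $\widehat G$ that is not in $G$ has an end vertex of positive rank and lies in a patch~$F_a$. Then $\iota_a$ maps it to an edge with a smaller sum of ranks and the same image under~$\rho$. By induction, $\rho$ maps all edges of $\widehat G$ to edges of~$G$. Thus, the \ta\ is isomorphic to~$G$, with $W_t=\rho(V(H_t))\supseteq V_t$.

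Finally, let the system be trivial. Then $W_t=V_t$, $X_k=S_k$ and $\phi_{k\ell}=\gamma_{k\ell}|_{S_k}$ for compatible pairs. For $\gamma\in\G_{s_i}$ set $\pi(k):=\gamma k$. If $\ell$ is compatible with~$k$, then $\tau:=\gamma_{k\ell}\gamma\inv\gamma_{\pi(k)\ell}\inv$ fixes the arc $\ell$ and satisfies~\eqref{eq_resp}. If $\ell$ and $\ell'$ are compatible with~$k$, then $\gamma_{k\ell}\gamma_{k\ell'}\inv$ fixes~$s_j$, which gives consistency. If $s_1\ne s_2$, all pairs are compatible and we have Type~1. Otherwise we have Type~2, where $J$ consists of the arcs with tail $s_1$ in one of the two orbits on $D(T)$.
\end{proof}

We can now prove Theorem~\ref{main}, in a slightly stronger form.

\begin{thm}\label{mainstrong}
Every connected \qt\ graph $G$ with more than one end is a non-trivial \ta\ $G_1\ast_TG_2$ of finite adhesion of two connected \qt\ subgraphs such that both sides of every edge of $T$ are infinite. If $G$ is countable or transitive, we can achieve that both sides of every edge contain a ray.
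\end{thm}

\begin{proof}
By Theorem~\ref{basic}, $G$ has a \td\ $(T,\Vcal)$ that is basic with respect to a group $\G$ acting \qt ly. If $G$ is countable or transitive, we choose it to distinguish ends. Then all its sides contain rays, as there is only one orbit of edges.

Take a system of patches as in Proposition~\ref{patches}, so that each $H_t$ is connected. The group $\G_t$ acts on~$H_t$. It does so \qt ly by Lemma~\ref{qtparts} and because it has at most two orbits on the finite patches in~$H_t$. By Lemma~\ref{amalgam}, $G$ is a \ta\ $H_{s_1}\ast_TH_{s_2}$ of finite adhesion. Its sides contain the corresponding sides of $(T,\Vcal)$. It is non-trivial, since $W_t$ meets the infinite side of an arc with tail $t$ only in a finite adhesion set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suborbits}]
Apply Proposition~\ref{invconn} to the \td\ of Theorem~\ref{basic}\,(ii), and apply Lemma~\ref{amalgam} to the result with the trivial system of patches. The node stabilisers act \qt ly on the factors by Lemma~\ref{qtparts}. Non-triviality follows as in the previous proof.
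\end{proof}

\section{Counterexamples}\label{sec_ex}

In this section, we prove Theorem~\ref{sharp}. For a given \ta, $B_a$, $S_a$ and $T(v)$ refer to the associated \td. We will use that the tree of a \ta\ is a star as soon as it has a leaf.

Call an infinite set $Z\sub V(G)$ \emph{inseparable} if, for every finite $X\sub V(G)$, the set $Z\sm X$ lies in one component of $G-X$.

\begin{lemma}\label{insep}
In a \td\ whose adhesion sets have bounded finite size, every inseparable set $Z$ lies in one part and has finite intersection with all other parts.
\end{lemma}

\begin{proof}
Orient every edge towards the unique side that contains~$Z$. Along a directed ray, each vertex of $Z$ would eventually lie in all adhesion sets, so these would have unbounded size. Hence, there is a sink~$t$, and $Z$ lies in its part. Every other part meets $Z$ inside an adhesion set at~$t$.
\end{proof}

\subsection{Induced factors and group actions}

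Let $\Lambda$ be a finitely generated infinite simple group with an element $\sigma$ of order~$3$, for example Thompson's group~$V$, see~\cite{CFP}. Leemann and de la Salle \cite[Theorem~1.1]{LS} proved that every finitely generated group that is not virtually abelian has a locally finite Cayley graph whose only automorphisms are the left translations. Let $K$ be the complement of such a Cayley graph of~$\Lambda$. Then $V(K)=\Lambda$ and $\Aut(K)=\Lambda$.

Let $Q$ be the graph on $\Z$ in which $m<n$ are adjacent if $n-m\equiv1\pmod 3$. For every left coset $h$ of $\langle\sigma\rangle$, fix a representative $g_h$ and take a copy $Q_h$ of~$Q$. Let $G$ arise from the disjoint union of~$K$, the graphs $Q_h$ and one more vertex $z$ by joining the vertex $n$ of $Q_h$ to $z$ and to $g_h\sigma^n$.

This graph is countable and connected. It has infinitely many ends, since each $Q_h$ contains a ray and has only four neighbours. The translation by $\lambda\in\Lambda$ extends to an automorphism of~$G$: map $n\in Q_h$ to $n+m\in Q_{\lambda h}$, where $m$ is any integer with $\lambda g_h=g_{\lambda h}\sigma^m$. So $G$ has three orbits of vertices. The graphs $K$ and $Q$ stay connected after deleting finitely many vertices. It follows that the sets $C:=\Lambda\cup\{z\}$ and $D_h:=V(Q_h)\cup h\cup\{z\}$ are inseparable.

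\begin{proof}[Proof of Theorem~\ref{sharp}\,(i)]
Let $G=G_1\ast_TG_2$ be as in the theorem. By Lemma~\ref{insep}, there are unique nodes $c$ and $u(h)$ with $C\sub W_c$ and $D_h\sub W_{u(h)}$, say with $c\in U_1$. Each set $P_h:=W_c\cap V(Q_h)$ is finite or equal to $V(Q_h)$. We first show that
\begin{equation}\label{eq_notqt}
M:=G[W_c]\text{ is not \qt.}
\end{equation}
Suppose that it is. Since $Q$ is $3$-colourable, $\Lambda$ is the set of vertices that lie in infinite cliques of~$M$. So $\Aut(M)$ acts on~$K$ as a subgroup of finite index in~$\Lambda$. As $\Lambda$ is infinite and simple, this subgroup is~$\Lambda$.

The set $P_h$ consists of the vertices of $M-\Lambda$ with a neighbour in~$h$. Hence, all sets $P_h$ have the same size. They are non-empty, as $z$ has a neighbour in the connected graph~$M$. They are finite, as $W_c\ne V(G)$. Let $\alpha\in\Aut(M)$ act on $K$ as~$\sigma$, and let $h=\langle\sigma\rangle$. Then $\alpha$ permutes~$P_h$, and $\alpha(n)\equiv n+1\pmod 3$ for all $n\in P_h$. So $n$ and $\alpha(n)$ are adjacent if and only if $n<\alpha(n)$. As $\alpha$ preserves adjacency, the sequence $n,\alpha(n),\alpha^2(n),\ldots$ is strictly monotone. This is impossible in a finite set, which proves~\eqref{eq_notqt}. In particular, $G_c$ is not induced.

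Next, we show that $T$ is a star. Let $a$ be an arc with tail~$c$. If $u(h)\in T_a$, then $h\sub S_a$, so this holds for only finitely many~$h$. The other sets $D_h$, as well as~$C$, meet $B_a$ only in~$S_a$. So every infinite part in $T_a$ meets one of finitely many sets $D_h$ infinitely, and thus only finitely many nodes of $T_a$ have infinite parts. All nodes in $U_1$ have infinite parts. Therefore, $T_a$ contains no ray, and $T$ has a leaf. Hence, $|I_1|=1$ or $|I_2|=1$.

Suppose now that the \ta\ respects a group $\G_1$ acting \qt ly on $G_1=G_c$. If $I_1=\{k\}$, then $\G_1$ stabilises~$X_k$. The pointwise stabiliser of $X_k$ has finite index and acts on~$M$, contrary to~\eqref{eq_notqt}. If $I_2=\{\ell\}$, then $c$ is the centre of~$T$. So $M$ arises from $G_c$ by adding the edges $xy$ with $x,y\in X_k$ and $\phi_{k\ell}(x)\phi_{k\ell}(y)\in E(G_2)$, for all $k\in I_1$. By~\eqref{eq_resp}, this set of edges is $\G_1$-invariant. So $\G_1$ acts on~$M$, again contrary to~\eqref{eq_notqt}.
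\end{proof}

\subsection{Identification length}

Let $G$ be the double ray on $\Z$ together with a vertex $z$ that is adjacent to all of~$\Z$. This graph is \qt\ and has two ends.

\begin{proof}[Proof of Theorem~\ref{sharp}\,(ii)]
Suppose that $G=G_1\ast_TG_2$ distinguishes ends and has finite identification length. Each of the two ends orients every edge of $T$ towards the side in which it lives, and that side contains~$z$. A directed ray would have a tail in $T(z)$. So the two orientations have unique sinks $t_+$ and~$t_-$, and these are distinct.

The part of a sink is infinite, since otherwise a tail of the corresponding ray would avoid it. Conversely, an infinite part contains infinitely many positive or infinitely many negative integers, so its node is a sink. Thus, precisely two nodes have infinite parts. All parts in one bipartition class have the same size, so $T$ is a path of length $1$ or~$2$ with leaves $t_+$ and~$t_-$.

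Hence, $G_{t_+}$ agrees with $G[\{z,0,1,2,\ldots\}]$ up to finitely many vertices and the edges at them or among them, and $z$ is its only vertex of infinite degree. The number of vertices in finite components of $G_{t_+}-z-n$ is finite and tends to infinity with~$n$. So $G_{t_+}$ is not \qt, a contradiction.
\end{proof}

\subsection{Distinguishing ends}

Let $\mathbb T$ be the $\aleph_1$-regular tree and let $L$ be its line graph. For a vertex $p$ of~$\mathbb T$, let $K_p$ be the clique of $L$ formed by the edges at~$p$. Let $H$ arise from $L$ by replacing every edge by a path of length~$30$ and joining a new vertex $z$ to every vertex of $L$ by a path of length~$31$. We call the vertices of $L$ the \emph{branch vertices}.

Let $\Theta$ be the rooted tree whose root $y$ has four children, each of which has two children. Denote its eight leaves by $\theta_3,\ldots,\theta_{10}$. Let $G$ arise from $H$ and $\Theta$ as follows.
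\begin{itemize}
\item Identify $z$ with $\theta_3$.
\item For each~$n$, attach $\aleph_2$ cycles of length $n$ at~$\theta_n$, disjoint apart from~$\theta_n$.
\item Attach $\aleph_0$ pendant paths of length $2$ at~$y$. Their end vertices other than $y$ are the \emph{tips}.
\end{itemize}
Then $G$ is connected and \qt. It has more than one end, since $z$ together with any branch vertex separates two ends.

\begin{proof}[Proof of Theorem~\ref{sharp}\,(iii)]
Suppose that $G=G_1\ast_TG_2$ is as in the theorem and distinguishes ends. Choose a root of~$T$. The \emph{top node} of a vertex $v$ is the node of $T(v)$ closest to the root. The sets $K_p$ are inseparable, so $K_p\sub W_{u(p)}$ for a unique node $u(p)$. Every ray of $G$ contains infinitely many branch vertices. As ends are distinguished, the map $u$ is not constant.

\medskip\noindent\emph{Step 1: $T$ is uncountable and has no leaves.}
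It suffices to show that every node $t$ in the image of $u$ has uncountable degree, since a star has at most one such node. Suppose that $t$ has countable degree. Then the union $X$ of the adhesion sets at $t$ is countable.

Let $M$ be the graph on $W_t$ in which two vertices are adjacent if $G_t$ contains uncountably many internally disjoint paths of length~$60$ between them. In~$G$, such paths exist only between two vertices of a common~$K_p$, and they pass through further vertices of~$K_p$. If they lie in~$G_t$, then $u(p)=t$ by Lemma~\ref{insep}. Conversely, if $u(p)=t$, all but countably many of these paths have no inner vertex in~$X$ and hence lie in~$G_t$. So the edges of $M$ are those of the cliques $K_p$ with $u(p)=t$.

Call an edge $pq$ of $\mathbb T$ with $u(p)=t\ne u(q)$ a \emph{boundary edge}. There is at least one, and there are only countably many, as they lie in~$X$. They are precisely the non-isolated vertices of $M$ with complete neighbourhood, so they form an $\Aut(G_t)$-invariant set. Let $pq$ be a boundary edge with $u(p)=t$. Among the uncountably many branches of $\mathbb T$ at~$p$, some branch has no boundary edge, and $u$ is constantly $t$ on it. In~$M$, the edges of this branch have finite but unbounded distance from the set of boundary edges. This contradicts the quasi-transitivity of~$G_t$.

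\medskip\noindent\emph{Step 2: $|T|=\aleph_1$.}
Suppose that $|T|>\aleph_1$. As $T$ has no leaves, both bipartition classes have more than $\aleph_1$ nodes. Fix $p$ and set $c:=u(p)$. Since $|H|=\aleph_1$, some node $t$ in the class of $c$ is not the top node of any vertex of~$H$. Then $W_t\cap V(H)$ is finite. Deleting this set and $V(\Theta)$ from $G_t$ leaves only components with at most $9$ vertices. As $G_c\cong G_t$ is connected, all of $K_p$ lies within distance $9$ of a finite vertex set. This is impossible, since distinct branch vertices have distance at least~$30$.

\medskip\noindent\emph{Step 3: $\Theta\sub G_t$ for every node~$t$.}
By Step~2, only $\aleph_1$ vertices lie in adhesion sets. A cycle attached at $\theta_n$ that contains none of them, except possibly~$\theta_n$, lies in a single~$G_t$. So some $G_t$ contains $\aleph_2$ cycles of length $n$ that share one vertex and are otherwise disjoint. The same then holds for every copy of that factor, and in $G$ the shared vertex can only be~$\theta_n$. Thus, $T(\theta_n)$ contains a whole bipartition class. As $T$ has no leaves, $T(\theta_n)=T$. Since each $G_t$ is connected and all paths in $G$ between leaves of $\Theta$ lie in~$\Theta$, we obtain $\Theta\sub G_t$.

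\medskip\noindent\emph{Step 4: counting tips.}
In~$G$, only $y$ has four neighbours of degree at least~$3$. By Step~3, $y$ is also the unique such vertex in each~$G_t$. The tips in $W_t$ are precisely the non-neighbours of $y$ that lie in components of $G_t-y$ with two vertices. So there are sets $Z_i\sub V(G_i)$ that represent the tips in every copy of~$G_i$. We may assume that $|Z_1|\ge|Z_2|$.

If $Z_1\sub X_k$ for all $k\in I_1$, then $Z_1$ is finite and adjacent parts contain the same tips. This is impossible, as there are infinitely many tips. So $Z_1\not\sub X_k$ for some $k\in I_1$. As $X_k$ is finite, it follows that $|Z_1\cap X_k|<|Z_1|$.

Let $t\in U_1$ and let $a$ be the arc with tail $t$ and label~$k$. If $a^+$ is the parent of~$t$, then $t$ is the top node of a tip. Otherwise, let $t'$ be a child of~$a^+$. Its part contains $|Z_1|$ tips. One of them is not in $S_a$ and hence has top node $a^+$ or~$t'$. So every node in $U_1$ is the top node of a tip, or the parent or grandparent of such a node. There are only countably many tips, so $U_1$ is countable. As $T$ has no leaves, $T$ is countable, which contradicts Step~1.
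\end{proof}

\section{Applications}\label{sec_app}

A group acts freely and transitively on each of its Cayley graphs, so Theorem~\ref{suborbits} applies to every generating set.

\begin{coro}
Every connected Cayley graph with more than one end, of any group and for any generating set, is a non-trivial \ta\ of two connected \qt\ induced subgraphs that has finite adhesion and finite identification, distinguishes ends and respects the actions.\qed
\end{coro}

In the proof of Theorem~\ref{suborbits}, the group acts on $T$ without inversion and with one orbit of edges. For a Cayley graph, an edge stabiliser acts freely on a non-empty finite adhesion set and is therefore finite. No node is fixed, since the parts are non-empty proper subsets of the group. By Bass--Serre theory, the group splits over a finite subgroup. This splitting of the group is due to Dunwoody and Kr\"on~\cite{DK}; the corollary shows that it is realised by a splitting of the Cayley graph itself.

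\end{document}
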